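\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[Elliptic Painlev\'e VI for arbitrary parameters]{Isomonodromy and the elliptic form of Painlev\'e VI for arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Kuo and Lin proved that the elliptic form of Painlev\'e VI is equivalent to the monodromy preserving deformation of a generalized Lam\'e equation, provided that none of the four parameters $\theta_k$ is an integer. We determine all parameters for which this equivalence is true. It holds if and only if either no $\theta_k$ is a nonzero integer, or one $\theta_k$ is an odd integer and the other three vanish. For the remaining parameters, every holomorphic function occurs locally as the apparent singularity of a monodromy preserving family. If the recessive solutions are required to be preserved as well, the equivalence holds for all parameters, and no symmetry of the linear equation has to be assumed. We also find the exact range for the Garnier system. The proofs rest on a Hamiltonian system with multipliers, which describes all isomonodromic deformations of Fuchsian equations $y''=Iy$ on tori, for arbitrary exponents and arbitrary monodromy.
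\end{abstract}
\maketitle

\section{Introduction}

The classical link between Painlev\'e equations and monodromy preserving deformations is proved under a non-resonance condition on the local exponents. In this paper we decide exactly when this condition can be dropped for the generalized Lam\'e equation, and we describe what happens when it cannot.

\subsection{The elliptic form and its linear equation}

For $\tau$ in the upper half plane $\mathbb H$, let $\Lambda_\tau=\mathbb Z+\tau\mathbb Z$, $E_\tau=\C/\Lambda_\tau$ and $(\omega_0,\omega_1,\omega_2,\omega_3)=(0,1,\tau,1+\tau)$. Let $\wp,\zeta$ be the Weierstrass functions, $e_k=\wp(\omega_k/2)$, $\eta_1=\zeta(z+1)-\zeta(z)$, and $\N=\{1,2,\dots\}$. The odd function $Z(z)=\zeta(z)-\eta_1z$ satisfies
\[
Z(z+1)=Z(z),\qquad Z(z+\tau)=Z(z)-2\pi i .
\]
For $\bn=(n_0,n_1,n_2,n_3)\in\C^4$ put
\[
\theta_k=n_k+\tfrac12,\qquad V(z)=\sum_{k=0}^3n_k(n_k+1)\wp\Big(z+\frac{\omega_k}2\Big).
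\]
Since $n_k\mapsto-n_k-1$ does not change $V$, \emph{we assume throughout that} $\operatorname{Re}\theta_k\ge0$. The elliptic form of Painlev\'e VI (see \cite{Manin}) is
\begin{equation}\label{EP}
\frac{d^2p}{d\tau^2}=-\frac1{8\pi^2}\sum_{k=0}^3\theta_k^2\,\wp'\Big(p+\frac{\omega_k}2\Big).
\end{equation}
Chen, Kuo and Lin \cite{CKL} attached to it the generalized Lam\'e equation
\begin{equation}\label{GLE}
\begin{gathered}
y''=I_{\bn}(z;p,A,\tau)\,y,\\
I_{\bn}=V(z)+\tfrac34\big(\wp(z+p)+\wp(z-p)\big)+A\big(\zeta(z+p)-\zeta(z-p)\big)+B .
\end{gathered}
\end{equation}
Here $2p\notin\Lambda_\tau$, and $B=A^2-\zeta(2p)A-\frac34\wp(2p)-V(p)$ is the value which makes $\pm p$ apparent, that is, free of logarithms. They also introduced the Hamiltonian system
\begin{equation}\label{HS}
\begin{gathered}
\frac{dp}{d\tau}=\frac{\partial K}{\partial A},\qquad \frac{dA}{d\tau}=-\frac{\partial K}{\partial p},\\
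K=\frac1{4\pi i}\Big(A^2-Z(2p)A-\tfrac34\wp(2p)-V(p)\Big).
\end{gathered}
\end{equation}

All families in this paper depend holomorphically on a parameter in a disc, and their marked points stay distinct on $E_\tau$. A family is \emph{monodromy preserving} if, locally in the parameter, it has a holomorphic fundamental system with constant monodromy matrices. Equivalently, the conjugacy class of the monodromy representation is constant, because the map from $SL(2,\C)$ onto a conjugacy class has local holomorphic sections. Consider the following statement about $\bn$.

\begin{itemize}
\item[(E)] \emph{On every disc in $\mathbb H$, a holomorphic function $p(\tau)\notin\frac12\Lambda_\tau$ solves \eqref{EP} if and only if \eqref{GLE} is monodromy preserving for some holomorphic $A(\tau)$.}
\end{itemize}

\medskip\noindent\textbf{Theorem A.} \cite{CKL} (1) \emph{For every $\bn$, a function $p$ solves \eqref{EP} if and only if $p$ and $A=2\pi i\frac{dp}{d\tau}+\frac12Z(2p)$ solve \eqref{HS}.}

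(2) \emph{If no $\theta_k$ is an integer, then} (E) \emph{holds.}\medskip

Part (1) is a direct computation, and it is the only part that we use. The hypothesis in (2) is the one in the theorem of Fuchs, Garnier and Okamoto on $\mathbb{CP}^1$; see \cite{Fuchs,IKSY,Ok1}.

\subsection{The exact range of parameters}

Our main result is the following.

\begin{theorem}\label{T1}
Statement \textup{(E)} holds if and only if
\begin{itemize}
\item[(a)] no $\theta_k$ is a positive integer, or
\item[(b)] one $\theta_k$ is an odd integer and the other three are zero.
\end{itemize}
For any other $\bn$ and \emph{any} holomorphic function $p(\tau)\notin\frac12\Lambda_\tau$ on a disc, near each point of a dense open subset there is a holomorphic $A(\tau)$ for which \eqref{GLE} is monodromy preserving.
\end{theorem}

This comes from a classification of the monodromy preserving families. Call an index $k$ \emph{resonant} if $\theta_k\in\N$. In that case \eqref{GLE} has no logarithm at $\omega_k/2$ exactly when a function $P_k(p,A,\tau)$ vanishes. This function is a polynomial of degree $2\theta_k$ in $A$; see Section \ref{S3}. Call $k$ \emph{dominant} if all four $\theta_j$ are integers and
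\[
\theta_k-\sum_{j\ne k}\theta_j\quad\text{is a positive odd integer.}
\]
There is at most one dominant index, and it is resonant.

\begin{theorem}\label{T2}
Let $\bn$ be arbitrary and let $(p(\tau),A(\tau))$ be holomorphic on a disc $D$. If \eqref{GLE} is monodromy preserving, then
\begin{itemize}
\item[(i)] $(p,A)$ solves \eqref{HS}, or
\item[(ii)] $P_k(p(\tau),A(\tau),\tau)\equiv0$ for a resonant index $k$ which is not dominant.
\end{itemize}
Conversely, \eqref{GLE} is monodromy preserving on $D$ in case \textup{(i)}, and outside a discrete subset of $D$ in case \textup{(ii)}.
\end{theorem}

For example, if $\theta_0=1$, the duplication formulae give
\[
P_0=\Big(A-\frac{\wp''(p)}{4\wp'(p)}\Big)^2-\sum_{j=1}^3\theta_j^2\Big(\wp\big(p+\tfrac{\omega_j}2\big)-e_j\Big).
\]
If $(\theta_1,\theta_2,\theta_3)\ne0$, only finitely many conjugacy classes of monodromy occur locally on the surface $P_0=0$, and (E) fails. If $(\theta_1,\theta_2,\theta_3)=0$, the surface is still there, but the monodromy varies on it and (E) holds.

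There is a version of (E) that is true for all parameters. The \emph{recessive solution} at $\omega_k/2$ is the solution $u^{n_k+1}(1+O(u))$, where $u=z-\omega_k/2$ and the bracket is a power series. Call a family \emph{strongly monodromy preserving} if the fundamental system with constant monodromy can be chosen so that each of the four recessive solutions is proportional to a constant linear combination of its members. In the next theorem the potential need not be even, and the two extra singularities are not assumed to be opposite or apparent.

\begin{theorem}\label{T3}
Let $\bn$ be arbitrary. Let $y''=I(z;\tau)y$ be a family of Fuchsian equations on $E_\tau$ with exponents $-n_k,n_k+1$ at $\omega_k/2$, exponents $-\frac12,\frac32$ at two further points $p(\tau),q(\tau)$, and no other singularity. It is strongly monodromy preserving if and only if $q=-p$ in $E_\tau$ and
\[
I=I_{\bn}(z;p,A,\tau)+\kappa(\tau)\frac{(\wp(z)-\wp(p))^2}{\wp'(z)},
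\]
where $(p,A)$ solves \eqref{HS} and
\begin{equation}\label{kappa}
\kappa A\equiv0,\qquad\frac{d\kappa}{d\tau}=\frac i{2\pi}\big(\wp(p)+\eta_1\big)\kappa .
\end{equation}
In particular, for every $\bn$, the function $p$ solves \eqref{EP} if and only if such a strongly monodromy preserving family exists, and the family can then be taken of the form \eqref{GLE}.
\end{theorem}

Case (b) of Theorem \ref{T1} is special to Painlev\'e VI. To explain this, write $\wp_a(z)=\wp(z+a)+\wp(z-a)$ and $Z_a(z)=Z(z+a)-Z(z-a)$. For $r\ge0$ consider the potential
\begin{equation}\label{GP}
\begin{split}
I={}&V+\sum_{j=1}^r\Big(\frac{\theta_{3+j}^2-1}4\wp_{t_j}-H_jZ_{t_j}\Big)\\
&+\sum_{\alpha=0}^r\Big(\frac34\wp_{p_\alpha}+A_\alpha Z_{p_\alpha}\Big)+4\pi iH_0,
\end{split}
\end{equation}
where $\operatorname{Re}\theta_{3+j}\ge0$, and put $t_0=\tau$. The points $\pm p_\alpha$ are apparent for exactly one choice $H_j=K_j(p,A,t)$, $0\le j\le r$ (see Section \ref{S3}). With this choice, the map $z\mapsto\wp(z)$ turns $y''=Iy$ into an equation on $\mathbb{CP}^1$ with $r+1$ apparent singularities and $r+4$ further ones, of exponent differences $\theta_0,\dots,\theta_{r+3}$. We therefore call
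\begin{equation}\label{GS}
dp_\alpha=\sum_{j=0}^r\frac{\partial K_j}{\partial A_\alpha}dt_j,\qquad dA_\alpha=-\sum_{j=0}^r\frac{\partial K_j}{\partial p_\alpha}dt_j
\end{equation}
the elliptic form of the Garnier system. For $r=0$ it is \eqref{HS}.

\begin{theorem}\label{T4}
Let $r\ge1$. Every integral curve of \eqref{GS} is monodromy preserving. The converse, that every monodromy preserving curve $(p(s),A(s),t(s))$ satisfies \eqref{GS}, holds if and only if none of $\theta_0,\dots,\theta_{r+3}$ is a positive integer.
\end{theorem}

\subsection{A Hamiltonian system with multipliers}

All these results are deduced from one theorem on general Fuchsian equations on tori. Fix $m_1,\dots,m_N\in\C$, normalized so that $\ell_j=2m_j+1$ has $\operatorname{Re}\ell_j\ge0$. For $x=(a,b,\tau,h)\in\C^N\times\C^N\times\mathbb H\times\C$, with the $a_j$ distinct modulo $\Lambda_\tau$, let
\begin{equation}\label{gen}
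I(z;x)=\sum_{j=1}^N\big(m_j(m_j+1)\wp(z-a_j)+b_jZ(z-a_j)\big)+h .
\end{equation}
Put $F_*=\sum b_j$. The hypersurface $\cP=\{F_*=0\}$ parametrizes all Fuchsian equations $y''=Iy$ on tori with these exponents. Let $R=\{j:\ell_j\in\N\}$. For $j\in R$, let $F_j(x)$ be the Frobenius obstruction \eqref{F}, which vanishes exactly when there is no logarithm at $a_j$. We use the symplectic form
\[
\varpi=\sum_jdb_j\wedge da_j+\frac1{2\pi i}\,dh\wedge d\tau .
\]
The Hamiltonian vector field of a function $G$, defined by $\varpi(X_G,\cdot)=-dG$, is
\[
X_G=\sum_j\big(G_{b_j}\partial_{a_j}-G_{a_j}\partial_{b_j}\big)+2\pi i\big(G_h\partial_\tau-G_\tau\partial_h\big).
\]

\begin{theorem}\label{T5}
\textup{(i)} A holomorphic curve $x(s)$ in $\cP$ is monodromy preserving if and only if, locally in $s$, there are holomorphic functions $c_*(s)$ and $c_j(s)$ such that
\begin{equation}\label{mult}
\frac{dx}{ds}=c_*X_{F_*}+\sum_{j\in R}c_jX_{F_j},\qquad c_jF_j=0\quad(j\in R).
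\end{equation}

\textup{(ii)} Near any $x_0\in\cP$, the points whose monodromy is conjugate to that of $x_0$ form a complex submanifold of dimension
\[
1+\#\{j\in R:F_j(x_0)=0\}-\dim\mathfrak z,
\]
where $\mathfrak z$ is the centralizer of the monodromy group in $\mathfrak{sl}(2,\C)$.
\end{theorem}

Let us compare these results with earlier work. The form $\varpi$ is due to Kawai \cite{Kawai}, who built on Okamoto \cite{Ok2} and Iwasaki \cite{Iw1,Iw2}. Their Hamiltonian systems concern non-resonant singularities together with a prescribed number of apparent ones of exponent difference $2$. Theorem \ref{T5} has no such restriction, and it allows reducible monodromy. Chou, Wang and Wu \cite{CWW} study \eqref{gen} for integral total weight, including the isomonodromic deformation of equations with a quasi-periodic solution. Kuo and Liang \cite{KL} find non-even isomonodromic families with fixed $\tau$ for $\bn=(n,0,0,0)$, $n\in\N$. Two known ideas lie behind \eqref{mult}. The branch points of a projective structure can be moved without changing its holonomy \cite{CDF}, and the apparentness conditions are classical limits of null vector equations \cite{Te}.

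For Fuchsian systems it is known that resonance permits deformations which do not satisfy the Schlesinger equations, and that these are excluded by fixing the connection matrices too; see Bolibruch \cite{Bol} and Guzzetti \cite{Guz}. Our strong notion is a scalar counterpart of this. Mazzocco \cite{Maz} related scalar local monodromy to classical solutions of the Garnier systems. Inaba, Iwasaki and Saito \cite{IIS} showed that the Riemann--Hilbert map of Painlev\'e VI contracts the curves of Riccati solutions. So the mechanism behind case (ii) of Theorem \ref{T2} is not new. However, the target of that map identifies representations with the same semisimplification. The range of (E), and case (b) in particular, depends on telling such representations apart.

Theorem \ref{T5} is proved in Section \ref{S2}, Theorem \ref{T4} in Section \ref{S3}, Theorems \ref{T1} and \ref{T2} in Section \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}.

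\section{Hamiltonian system for arbitrary exponents}\label{S2}

A prime denotes $\partial/\partial z$. For a tangent vector $v$ at $x$, the derivative $vI$ is taken at fixed $z$. We use the operator
\[
\cL W=-\tfrac12W'''+2IW'+I'W .
\]
Its kernel is spanned by the products of two solutions of $y''=Iy$. It is skew with respect to residues: $\Res W_1\cL W_2=-\Res W_2\cL W_1$ for meromorphic germs $W_1,W_2$.

\subsection{The local obstruction}
Fix $j$, drop it from $m_j$ and $\ell_j$, and write
\[
I=m(m+1)u^{-2}+\sum_{\nu\ge-1}I_\nu u^\nu,\qquad u=z-a_j .
\]
If $j\in R$, define $g_0=1$ and
\begin{equation}\label{F}
\nu(\nu-\ell)g_\nu=\sum_{l=0}^{\nu-1}I_{\nu-l-2}\,g_l\quad(0<\nu<\ell),\qquad
F_j=\sum_{l=0}^{\ell-1}I_{\ell-l-2}\,g_l .
\end{equation}
This is the Frobenius recursion for the exponent $-m$, so $F_j=0$ if and only if there is no logarithm at $a_j$. If $I_\nu$ is given weight $\nu+2$, then $F_j$ is homogeneous of weight $\ell$. For $\ell=2$ we have $F_j=I_0-I_{-1}^2$. Put
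\[
\psi=u^{-m}\sum_{\nu=0}^{\ell-1}g_\nu u^\nu,\qquad\phi_j=\psi^2=u^{1-\ell}(1+O(u)).
\]
For $j\notin R$, all terms containing $c_j$ below are to be read as zero.

\begin{lemma}\label{local}
\textup{(i)} For $j\in R$ and every tangent vector $v$,
\begin{equation}\label{dF}
vF_j=\Res_{a_j}\phi_j\big(vI+(va_j)I'\big),\qquad\cL\phi_j=-\ell F_ju^{-2}+O(u^{-1}).
\end{equation}

\textup{(ii)} A meromorphic germ $W$ at $a_j$ satisfies $\cL W=O(u^{-1})$ if and only if $W=c_j\phi_j+O(u)$ for a constant $c_j$ with $c_jF_j=0$.
\end{lemma}

\begin{proof}
(i) By \eqref{F}, $\varrho:=I\psi-\psi''=u^{m-1}(F_j+O(u))$. Hence $F_j=\Res\psi\varrho$. Let $\delta$ be the derivative along $v$ at fixed $u$, so that $\delta I=vI+(va_j)I'$. Integration by parts gives $\delta F_j=\Res(\psi^2\delta I+2\varrho\,\delta\psi)$. The second term is holomorphic, because $\delta g_0=0$. This proves the first formula. The second follows from the identity $\cL(\psi^2)=\psi\varrho'+3\psi'\varrho$.

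(ii) For an integer $\nu$,
\[
\cL u^\nu=-\tfrac12(\nu-1)\big((\nu-1)^2-\ell^2\big)u^{\nu-3}+O(u^{\nu-2}).
\]
Thus $W=O(u)$ implies $\cL W=O(u^{-1})$, and sufficiency follows from \eqref{dF}. The formula also shows that a germ of order $\nu\le0$ whose image is $O(u^{-2})$ must have $\nu=1-\ell$. This proves necessity if $j\notin R$. If $j\in R$, let $c_j$ be the coefficient of $u^{1-\ell}$ in $W$. Then $W-c_j\phi_j$ has no term $u^{1-\ell}$ and its image is $O(u^{-2})$, so it is $O(u)$. Hence $c_j\cL\phi_j=O(u^{-1})$, which means $c_jF_j=0$.
\end{proof}

\subsection{The Hamiltonian vector fields}
For constants $c=(c_*,(c_j)_{j\in R})$ let $X_c=c_*X_{F_*}+\sum c_jX_{F_j}$, and put
\[
\Omega_c=-c_*+\sum_{j\in R}c_j\Omega_j,\qquad\Omega_j(z)=\Res_{w=a_j}\phi_j(w)Z(z-w).
\]
The $F_j$ are invariant under a common translation of $a_1,\dots,a_N$. Hence $X_cF_*=0$, and $X_c$ is tangent to $\cP$. The next lemma contains the main computation.

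\begin{lemma}\label{key}
At every point of $\cP$ and for every $c$,
\begin{gather}
\Omega_c(z+1)=\Omega_c(z),\qquad\Omega_c(z+\tau)=\Omega_c(z)-X_c\tau,\label{k1}\\
\Omega_c+X_ca_j=c_j\phi_j+O(z-a_j)\qquad(1\le j\le N),\label{k2}\\
X_cI=\cL\Omega_c-\sum_{j\in R}\ell_jc_jF_j\,Z'(z-a_j).\label{k3}
\end{gather}
Moreover, for distinct $j,l\in R$,
\begin{equation}\label{PB}
X_{F_j}F_l=\ell_l\,\Omega_j'(a_l)\,F_l-\ell_j\,\Omega_l'(a_j)\,F_j .
\end{equation}
\end{lemma}

\begin{proof}
Write $G=c_*F_*+\sum c_jF_j$ and $\Omega=\Omega_c$, and let a dot denote $X_c$.

\textbf{Step 1.} By \eqref{dF}, $\dot\tau=2\pi iG_h=2\pi i\sum c_j\Res_{a_j}\phi_j$. This gives \eqref{k1}. Similarly
\[
\dot a_j=G_{b_j}=c_*+\sum_lc_l\Res_{w=a_l}\phi_l(w)Z(w-a_j).
\]
For $l\ne j$ the residue equals $-\Omega_l(a_j)$, since $Z$ is odd. For $l=j$, write $Z(u)=u^{-1}+Z^\circ(u)$ with $Z^\circ$ odd and holomorphic at $0$. Then $\Omega_j$ is the principal part of $\phi_j$ plus $\Res_{w=a_j}\phi_j(w)Z^\circ(z-w)$. So $\phi_j-\Omega_j$ is holomorphic at $a_j$, with value $\Res_{w=a_j}\phi_j(w)Z(w-a_j)$. This proves \eqref{k2}.

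\textbf{Step 2.} We compute $\dot b_j$ and $\dot h$. Choose a period parallelogram, with curved sides if necessary, which has $a_1,\dots,a_N$ in its interior. (Move the points into a straight one without collisions on $E_\tau$, and drag the sides back.) Let $\gamma$ be its lower side, running from some $z_0$ to $z_0+1$. For a $1$-periodic function $f$ with poles only in the sets $a_l+\Lambda_\tau$,
\begin{equation}\label{res}
2\pi i\sum_l\Res_{a_l}f=\int_\gamma\big(f(z)-f(z+\tau)\big)dz .
\end{equation}
The functions $\partial_{a_j}I+\delta_{jl}I'$ and $\partial_\tau I$ are holomorphic at $a_l$. So when $G_{a_j}$ and $G_\tau$ are computed by \eqref{dF}, we may replace $c_l\phi_l$ by $\Omega$:
\[
G_{a_j}=\sum_l\Res_{a_l}\Omega\,\partial_{a_j}I+\Res_{a_j}\Omega I',\qquad
G_\tau=\sum_l\Res_{a_l}\Omega\,\partial_\tau I .
\]
Now $\partial_{a_j}I$ is elliptic and has integral zero over $\gamma$, while $(\partial_\tau I)(z+\tau)=(\partial_\tau I)(z)-I'(z)$. Hence \eqref{k1} and \eqref{res} give
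\begin{equation}\label{bh}
\dot b_j=-\Res_{a_j}\Omega I',\qquad\dot h=-\int_\gamma\big(\Omega I'+\dot\tau\,\partial_\tau I\big)dz .
\end{equation}

\textbf{Step 3.} Let $U=\dot I-\cL\Omega$. Both terms are $1$-periodic and decrease by $\dot\tau I'$ under $z\mapsto z+\tau$, so $U$ is elliptic. Near $a_j$, by \eqref{k2} and Lemma \ref{local},
\[
U=(\dot I+\dot a_jI')-\cL(\Omega+\dot a_j)=\ell_jc_jF_ju^{-2}+O(u^{-1}).
\]
The function $\cL\Omega+\Omega I'$ is the derivative of a $1$-periodic meromorphic function. Therefore $\Res_{a_j}U=\dot b_j+\Res_{a_j}\Omega I'=0$. The integral $\int_\gamma Z(z-a)dz$ has derivative zero in $a$, so it has the same value at all $a_j$. Since $\sum\dot b_j=0$, we get from \eqref{bh}
\[
\int_\gamma U\,dz=\dot h+\int_\gamma\big(\dot\tau\,\partial_\tau I+\Omega I'\big)dz=0 .
\]
Thus $U+\sum\ell_jc_jF_jZ'(z-a_j)$ is elliptic, has no pole, and has integral zero over $\gamma$. This proves \eqref{k3}.

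\textbf{Step 4.} Take $X_c=X_{F_j}$ and $W=\Omega_j-\Omega_j(a_l)$. By \eqref{dF}, \eqref{k2} and \eqref{k3},
\[
X_{F_j}F_l=\Res_{a_l}\phi_l\cL W-\ell_jF_j\Res_{a_l}\phi_lZ'(z-a_j).
\]
The first residue is $-\Res_{a_l}W\cL\phi_l=\ell_lF_l\Omega_j'(a_l)$, and the second is $\Omega_l'(a_j)$. This proves \eqref{PB}.
\end{proof}

Call $c$ \emph{admissible} at $x$ if $c_jF_j(x)=0$ for all $j\in R$.

\begin{lemma}\label{point}
Let $v\in T_x\cP$, and let $\Omega$ be meromorphic in $\C$ with poles only in the sets $a_j+\Lambda_\tau$. Then
\begin{equation}\label{lax}
\Omega(z+1)=\Omega(z),\qquad\Omega(z+\tau)=\Omega(z)-v\tau,\qquad vI=\cL\Omega
\end{equation}
holds if and only if $(v,\Omega)=(X_c,\Omega_c)$ for an admissible $c$. This $c$ is unique, and $c_j$ is the coefficient of $(z-a_j)^{1-\ell_j}$ in $\Omega+va_j$.

In particular, $c\mapsto\Omega_c$ is an isomorphism from the space of admissible $c$ with $X_c(x)=0$ onto the space of elliptic solutions of $\cL\Phi=0$.
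\end{lemma}

\begin{proof}
Sufficiency and uniqueness follow from Lemma \ref{key}. Assume \eqref{lax}. Near $a_j$ we have $\cL(\Omega+va_j)=vI+(va_j)I'=O(u^{-1})$. By Lemma \ref{local}, $\Omega+va_j=c_j\phi_j+O(u)$ with $c_jF_j=0$. The function $\Omega-\sum c_j\Omega_j$ is entire and $1$-periodic, and its derivative is elliptic. So it is a constant $-c_*$, and $\Omega=\Omega_c$. By \eqref{k1}--\eqref{k3}, the vectors $v$ and $X_c$ agree on $\tau$, on the $a_j$ and on $I$. Hence they also agree on the $b_j$ and on $h$. The last assertion is the case $v=0$.
\end{proof}

\subsection{Isomonodromic deformations}
Let $x(s)$ be a curve in $\cP$, and let a dot denote $\partial/\partial s$. The first half of the next lemma is standard; compare \cite[Section 2]{CKL} and \cite{IKSY}.

\begin{lemma}\label{mono}
The curve is monodromy preserving if and only if, locally in $s$, there is a meromorphic function $\Omega(z,s)$, with poles only along $z\in a_j(s)+\Lambda_{\tau(s)}$, which satisfies \eqref{lax} for $v=\dot x$. The fundamental systems with Wronskian $1$ and constant monodromy are those annihilated by
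\[
\nabla=\partial_s-\Omega\,\partial_z+\tfrac12\Omega'
\]
for such an $\Omega$. Let $c(s)$ be given by Lemma \ref{point}. Then the recessive solution $y_+=u^{m_j+1}(1+O(u))$ at $a_j$ is proportional to a constant combination of the system if and only if $c_j\equiv0$.
\end{lemma}

\begin{proof}
Let $y_1,y_2$ be a holomorphic fundamental system with Wronskian $1$. There are unique functions $\Omega,\Xi$ with $\dot y_l=\Omega y_l'+\Xi y_l$ for $l=1,2$. Here $\Omega=y_1\dot y_2-y_2\dot y_1$, and differentiating the Wronskian gives $\Xi=-\Omega'/2$. The compatibility condition of $y''=Iy$ and $\nabla y=0$ is $\dot I=\cL\Omega$. Multiplying the system by a constant matrix does not change $\Omega$. The translated systems $y_l(z+1,s)$ and $y_l(z+\tau(s),s)$ give $\Omega(z+1)$ and $\Omega(z+\tau)+\dot\tau$.

So if the monodromy is constant, $\Omega$ is single-valued and satisfies \eqref{lax}. Near a regular singularity the $y_l$ grow at most like a power of $|u|^{-1}$ in sectors, locally uniformly in $s$. By Cauchy's estimate so do their derivatives, and hence $\Omega$ is meromorphic. Conversely, given $\Omega$, the joint solutions of $y''=Iy$ and $\nabla y=0$ form a two-dimensional space over $\C$. It is preserved by analytic continuation and by the two translations, so its bases have constant monodromy.

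Finally, $\nabla$ acts on $f_1(s)y_1+f_2(s)y_2$ by differentiating the coefficients. So the line of $y_+$ is constant if and only if $\nabla y_+$ is a multiple of $y_+$. In the variables $(u,s)$ we have $\nabla=\partial_s-W\partial_u+W'/2$, where $W=\Omega+\dot a_j=c_j\phi_j+O(u)$. If $c_j=0$, the solution $\nabla y_+$ lies in $u^{m_j+1}\C\{u\}$ and is a multiple of $y_+$. If $c_j\ne0$, its leading term is $-\ell_jc_ju^{-m_j}$, and it is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Part (i) follows from Lemmas \ref{point} and \ref{mono}. The $c_j$ are holomorphic in $s$ because they are Laurent coefficients, and then so is $c_*$.

For (ii), let $\mathcal F$ be the set in question and $d$ the stated number. The set $\mathcal F$ is analytic near $x_0$, because a conjugacy class of representations is locally closed in the Zariski topology. The set $J=\{j\in R:F_j=0\}$ and the number $\dim\mathfrak z$ depend only on the monodromy, so they are constant on $\mathcal F$.

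Consider the fields $X_{F_*}$ and $X_{F_j}$, $j\in J$. By \eqref{PB}, along their trajectories in $\cP$ the functions $F_l$, $l\in J$, satisfy a homogeneous linear system. Their common zero set is therefore invariant, and by (i) the flows preserve $\mathcal F$. The elliptic solutions of $\cL\Phi=0$ are the monodromy invariants in $\operatorname{Sym}^2\C^2\cong\mathfrak{sl}(2,\C)$. So by Lemma \ref{point} these fields span a space of dimension $d$ at every point of $\mathcal F$. At a smooth point, this space is the whole tangent space by (i). Thus $\mathcal F$ has pure dimension $d$. Its singular locus has smaller dimension and is preserved by the flows, which sweep out a $d$-dimensional manifold through every point. Hence the singular locus is empty.
\end{proof}

\section{Even potentials and the Garnier system}\label{S3}

In this section $r\ge0$. The potentials \eqref{GP} form a submanifold $\cS\subset\cP$ with coordinates $(p,A,t,H)$. The marked points are $\omega_k/2$, $\pm t_j$ ($j\ge1$) and $\pm p_\alpha$, and we label obstructions and multipliers by these points. We have
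\[
\varpi|_\cS=-2\sigma,\qquad\sigma=\sum_{\alpha=0}^rdA_\alpha\wedge dp_\alpha-\sum_{j=0}^rdH_j\wedge dt_j .
\]

On $\cS$, the obstruction $F_{p_\alpha}$ is the constant term of $I$ at $p_\alpha$ minus $A_\alpha^2$. So the equations $F_{p_\alpha}=0$ form an inhomogeneous linear system for $H_0,\dots,H_r$. Its matrix is invertible. Indeed, a nonzero element of $\mathcal V=\operatorname{span}(1,Z_{t_1},\dots,Z_{t_r})$ is an even elliptic function of order at most $2r$, so it cannot vanish at all $\pm p_\alpha$. This defines the functions $K_j$ and the manifold $\cM=\{H_j=K_j,\ 0\le j\le r\}$, with coordinates $(p,A,t)$. For $r=0$,
\begin{equation}\label{r0}
4\pi iH_0=B+2p\eta_1A,\qquad F_p=F_{-p}=4\pi i(H_0-K)\quad\text{on }\cS,
\end{equation}
so $K_0=K$ and $\cM$ is the space of equations \eqref{GLE}.

Put $\xi_k=\omega_k/2$ for $0\le k\le3$ and $\xi_{3+j}=t_j$ for $1\le j\le r$. The exponent difference at $\xi_k$ is $2\theta_k$ for $k\le3$ and $\theta_k$ for $k\ge4$. Call $k$ resonant if $\theta_k\in\N$, and in this case put $P_k=F_{\xi_k}|_\cM$.

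\begin{lemma}\label{deg}
For fixed $(p,t)$, $P_k$ is a polynomial of degree $2\theta_k$ in $A$. If $r=0$, its leading coefficient is a nonzero constant.
\end{lemma}

\begin{proof}
On $\cM$ the potential is quadratic in $A$. Its homogeneous quadratic part is the function $I^{(2)}\in\mathcal V$ determined by $I^{(2)}(p_\alpha)=A_\alpha^2$, and every element of $\mathcal V$ arises in this way. If $k\ge4$, then $F_{\xi_k}$ contains $I_{-1}^{\theta_k}$ with a nonzero coefficient by \eqref{F}. If $k\le3$, then $I_{-1}=0$ and the same holds for $I_0^{\theta_k}$. By homogeneity, all other monomials have fewer factors. The quadratic part of $I_{-1}$, respectively $I_0$, is the residue, respectively the value, of $I^{(2)}$ at $\xi_k$. This is a nonzero quadratic form in $A$, and it equals $A^2$ if $r=0$.
\end{proof}

Define vector fields on $\cM$ by
\begin{align*}
T_j&=\partial_{t_j}+\sum_\alpha\Big(\frac{\partial K_j}{\partial A_\alpha}\partial_{p_\alpha}-\frac{\partial K_j}{\partial p_\alpha}\partial_{A_\alpha}\Big),\\
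Y_k&=\sum_\alpha\Big(\frac{\partial P_k}{\partial A_\alpha}\partial_{p_\alpha}-\frac{\partial P_k}{\partial p_\alpha}\partial_{A_\alpha}\Big).
\end{align*}

\begin{lemma}\label{even}
\textup{(i)} A curve in $\cM$ is monodromy preserving if and only if, locally,
\begin{equation}\label{red}
\dot x=\sum_{j=0}^r\dot t_jT_j+\sum_{k\ \mathrm{resonant}}\mu_kY_k,\qquad\mu_kP_k=0,
\end{equation}
with holomorphic functions $\mu_k(s)$.

\textup{(ii)} At every zero of $P_k$ we have $T_jP_k=0$.

\textup{(iii)} Let $P_k(x)=0$. If $Y_k(x)=0$, then $\cL\Phi=0$ has a nonzero elliptic solution which vanishes at $\pm\xi_l$ for all $l\ne k$. Conversely, if $k\le3$ and such a solution has a pole at $\xi_k$, then $Y_k(x)=0$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} The substitution $I(z)\mapsto I(-z)$ is induced by the following involution $\iota$ of the space of all $(a,b,\tau,h)$. It sends the coordinates $(a,b)$ of the point labelled $\omega_k/2$ to $(\omega_k-a,-b)$. It sends the coordinates $(a,b;a',b')$ of an opposite pair to $(-a',-b';-a,-b)$. Finally, it sends $h$ to $h+2\pi i(b_{\xi_2}+b_{\xi_3})$. This map preserves $\sum b_jda_j+h\,d\tau/(2\pi i)$, hence $\varpi$, and its fixed locus is $\cS$.

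By homogeneity, $F_a\circ\iota=(-1)^\ell F_{-a}$ on $\cP$ for each marked point $a$ with exponent difference $\ell\in\N$. Here $-a$ means $a$ if $a$ is a half period. In particular, the obstruction at a half period with odd $\ell$ vanishes on $\cS$.

Now let $a$ run over the $p_\alpha$ and the resonant $\xi_k$, and put $\hat F_a=\frac12(F_a+F_a\circ\iota)$. Along $\cP$,
\[
X_{\hat F_a}\equiv\tfrac12\big(X_{F_a}+(-1)^\ell X_{F_{-a}}\big)\pmod{X_{F_*}} .
\]
The field $X_{\hat F_a}$ is $\iota$-invariant, hence tangent to $\cS$. There it is the Hamiltonian field of $F_a|_\cS$ for the form $\varpi|_\cS$. It follows that a curve in $\cS$ is monodromy preserving if and only if
\begin{equation}\label{onS}
\sigma(\dot x,\cdot)=-\sum_a\lambda_a\,d(F_a|_\cS),\qquad\lambda_aF_a=0,
\end{equation}
with locally holomorphic $\lambda_a$. Indeed, contracting \eqref{mult} with $\varpi$ and restricting to $T\cS$ gives \eqref{onS}. Conversely, \eqref{onS} gives $\dot x=-2\sum\lambda_aX_{\hat F_a}$, which has the form \eqref{mult}.

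\textbf{Step 2.} Put $G_j=K_j-H_j$, and regard $P_k$ as a function on $\cS$ independent of $H$. Along $\cM$, the $dF_{p_\alpha}$ and the $dG_j$ are related by an invertible holomorphic matrix, and $dF_{\xi_k}-dP_k$ is a holomorphic combination of the $dG_j$. Therefore, for a curve in $\cM$, we may replace $F_{p_\alpha},F_{\xi_k}$ by $G_j,P_k$ in \eqref{onS}.

The Hamiltonian fields of $G_j$ and $P_k$ for $\sigma$ have $(p,A,t)$-components $T_j$ and $Y_k$. By \eqref{PB}, the Poisson bracket of two obstructions vanishes at their common zeros in $\cP$. So the field of $G_j$ is tangent to $\cM$, and it annihilates $P_k$ at the zeros of $P_k$. This proves (ii). For the same reason the field of $P_k$ is tangent to $\cM$ at the zeros of $P_k$. A tangent vector to $\cM$ is determined by its $(p,A,t)$-components, so \eqref{onS} is equivalent to \eqref{red}. This proves (i).

\textbf{Step 3.} If $P_k(x)=0$ and $Y_k(x)=0$, then $dP_k(x)=0$ by (ii). So $X_{\hat F_{\xi_k}}$ is a combination of the $X_{\hat F_{p_\alpha}}$ at $x$. This is a relation $X_c(x)=0$ with $c\ne0$ admissible and $c_{\pm\xi_l}=0$ for $l\ne k$. By Lemma \ref{point} and \eqref{k2}, $\Phi=\Omega_c$ is the required solution.

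Conversely, a solution $\Phi$ as in the statement equals $\Omega_c$, where $X_c(x)=0$, $c_{\xi_k}\ne0$ and $c_{\pm\xi_l}=0$ for $l\ne k$. The corresponding combination of $dF_*$, the $dF_{\pm p_\alpha}$ and $dF_{\xi_k}$ vanishes at $x$. Restricting it to $\cM$ gives $dP_k(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Lemma \ref{even}(i), integral curves of \eqref{GS} are monodromy preserving, and the converse holds if no index is resonant.

Suppose that $k$ is resonant. We claim that $Y_k\ne0$ at some zero of $P_k$. Suppose not, and fix $(p,t)$. Since $P_k$ is a nonconstant polynomial in $r+1\ge2$ variables, it has zeros $A^{(\nu)}\to\infty$. Choose $l\le3$ with $l\ne k$. By Lemma \ref{even}(iii), for each $\nu$ the equation $\cL\Phi=0$ has a nonzero elliptic solution $\Phi_\nu$ with $\Phi_\nu(\xi_l)=0$. By Lemma \ref{local}(ii) the pole orders are bounded, so all $\Phi_\nu$ lie in one finite-dimensional space. After scaling and passing to a subsequence, $\Phi_\nu\to\Phi\ne0$ with $\Phi(\xi_l)=0$, and $A^{(\nu)}/|A^{(\nu)}|$ converges. By the proof of Lemma \ref{deg}, the potentials divided by $|A^{(\nu)}|^2$ converge to a nonzero $I_\infty\in\mathcal V$. In the limit $2I_\infty\Phi'+I_\infty'\Phi=0$, so $I_\infty\Phi^2$ is a nonzero constant. But $I_\infty$ is holomorphic at $\xi_l$ and $\Phi(\xi_l)=0$. This contradiction proves the claim.

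Near a zero of $P_k$ at which $Y_k\ne0$, the set $\{P_k=0\}$ is a smooth hypersurface. Both $T_0$ and $Y_k$ are tangent to it. The trajectory of $T_0+Y_k$ through this point is monodromy preserving by \eqref{red}, and it does not satisfy \eqref{GS}.
\end{proof}

\section{Resonant parameters of Painlev\'e VI}\label{S4}

We return to $r=0$. Now $P_k$ has only finitely many zeros for fixed $(p,\tau)$, so the last argument is not available. We study the monodromy on $\mathbb{CP}^1$ instead.

Put $w=\wp(z)$ and $\tilde y(w)=\wp'(z)^{1/2}y(z)$. Then \eqref{GLE} becomes a Fuchsian equation $d^2\tilde y/dw^2=Q(w)\tilde y$ with singularities at $\infty,e_1,e_2,e_3$ and $\wp(p)$. The local monodromy at $\wp(p)$ is $-\Id$. Near $e_k$ the solutions behave like $(w-e_k)^{(1\pm\theta_k)/2}$, and near $\infty$ like $w^{(1\pm\theta_0)/2}$, possibly with logarithms. So suitable loops give matrices $M_k\in SL(2,\C)$ such that
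\begin{equation}\label{M}
M_0M_1M_2M_3=-\Id,\qquad M_k\ \text{has eigenvalues}\ -e^{\pm\pi i\theta_k}.
\end{equation}
The monodromy of \eqref{GLE} along a given loop is a fixed sign times a fixed word in the $M_k$. For integral $\theta_k$, the matrix $M_k$ is scalar exactly when \eqref{GLE} has no logarithm at $\omega_k/2$. This never happens for $\theta_k=0$.

Let $k$ be resonant and $P_k=0$, so that $M_k=-(-1)^{\theta_k}\Id$. We call the equation \emph{unipotent} if the three other $M_j$ are non-scalar, have traces $\pm2$, and have a common eigenvector.

\begin{lemma}\label{rigid}
Let $k$ be resonant, and consider the equations \eqref{GLE} with $P_k=0$.
\begin{itemize}
\item[(i)] For those which are not unipotent, $(M_0,\dots,M_3)$ belongs to a finite set of conjugacy classes depending only on $\bn$.
\item[(ii)] If an equation is unipotent, then $k$ is dominant and $Y_k=0$ at this equation.
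\item[(iii)] If $k$ is dominant and an equation has logarithms at the three other half periods, then it is unipotent.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The three remaining matrices have prescribed traces and a prescribed scalar product. An irreducible pair in $SL(2,\C)$ is determined up to conjugation by the traces of its members and of their product. So there is at most one irreducible class. In the reducible case we make the matrices upper triangular, with finitely many choices for their diagonals. Since the equation is not unipotent, one of the three is scalar or has distinct eigenvalues. After a triangular conjugation it is diagonal. A diagonal conjugation then makes the upper right entry of a second matrix $0$ or $1$, and the third matrix is determined.

(ii) The traces show that all $\theta_j$ are integers. Applying \eqref{M} to the common eigenvector shows that $\sum\theta_j$ is odd. Let $y$ be the corresponding solution of \eqref{GLE}. The monodromy multiplies $y$ by signs, so $\Phi=y^2$ is an elliptic solution of $\cL\Phi=0$. At a logarithmic singularity, the only eigenline of the local monodromy is that of the recessive solution. Hence $\Phi$ has a zero of order $2\theta_j+1$ at $\omega_j/2$ for each $j\ne k$. Its only possible poles are simple poles at $\pm p$ and a pole of order at most $2\theta_k-1$ at $\omega_k/2$. Therefore
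\[
\sum_{j\ne k}(2\theta_j+1)\le2+(2\theta_k-1),
\]
that is, $\theta_k-\sum_{j\ne k}\theta_j\ge1$. So $k$ is dominant. Since $\Phi$ has at least three zeros, it does have a pole at $\omega_k/2$. Lemma \ref{even}(iii) now gives $Y_k=0$.

(iii) The three matrices $U_j=-(-1)^{\theta_j}M_j$, $j\ne k$, are unipotent and different from $\Id$. Their product is $\Id$, because $\sum\theta_j$ is odd. Let $U,\tilde U$ be the first two, and choose a basis in which $U$ is upper triangular. Then $2=\operatorname{tr}(U\tilde U)=2+U_{12}\tilde U_{21}$ with $U_{12}\ne0$. Hence $\tilde U_{21}=0$, and there is a common eigenvector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that the family is monodromy preserving and that (ii) does not hold. On a small disc, \eqref{red} reads $\dot x=T_0+\sum\mu_kY_k$ with $\mu_kP_k\equiv0$. For every resonant $k$ which is not dominant we have $P_k\not\equiv0$, hence $\mu_k\equiv0$. Suppose that $k$ is dominant and $\mu_k\not\equiv0$, so that $P_k\equiv0$. For $j\ne k$, either $\theta_j=0$ or $P_j\not\equiv0$. So the three other half periods are logarithmic for all $\tau$ outside a discrete set. By Lemma \ref{rigid}(iii) and (ii), $Y_k$ vanishes along the family. In all cases $\dot x=T_0$. This is \eqref{HS}, and it holds on all of $D$ by analytic continuation.

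Conversely, (i) implies that the family is monodromy preserving, by Lemma \ref{even}(i). Assume (ii). By Lemma \ref{rigid}(ii) and (i), the quadruple $(M_0,\dots,M_3)$ takes values in finitely many conjugacy classes as $\tau$ runs through $D$. One class $C$ is taken uncountably often. Locally the quadruple depends holomorphically on $\tau$, and both $\overline C$ and $\overline C\setminus C$ are conjugation invariant algebraic sets. So their preimages are analytic subsets of $D$. The first is uncountable, hence equal to $D$. The second is proper, hence discrete. Outside the second set the conjugacy class of the monodromy is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We first note that (a) or (b) holds if and only if every resonant index is dominant. Indeed, if the only resonant index $k$ is dominant, then the other $\theta_j$ are nonnegative integers outside $\N$. So they vanish and $\theta_k$ is odd. The other implication is clear.

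If every resonant index is dominant, case (ii) of Theorem \ref{T2} cannot occur, and (E) follows from Theorem \ref{T2} and Theorem A(1).

Otherwise, let $k$ be resonant and not dominant, and let $p(\tau)$ be arbitrary. By Lemma \ref{deg}, $P_k(p(\tau),A,\tau)$ is a polynomial in $A$ of positive degree, with holomorphic coefficients and constant leading coefficient. Outside a discrete set it has local holomorphic roots $A(\tau)$. By Theorem \ref{T2}, each such root gives a monodromy preserving family outside a discrete subset of its domain. This proves the last assertion. Taking for $p$ a function which does not solve \eqref{EP}, we see that (E) fails.
\end{proof}

\section{Equations without symmetry}\label{S5}

In this section we prove Theorem \ref{T3}. The parameter is $s=\tau$, and we put
\[
\Omega^\circ=\frac1{4\pi i}\big(Z(z-p)+Z(z+p)\big).
\]
This is $\Omega_c$ for the vector $c=c^\circ$ which has the entry $1/(4\pi i)$ at $\pm p$ and zeros elsewhere. By \eqref{r0} and the proof of Lemma \ref{even}, $X_{c^\circ}=T_0$ on $\cM$. The Legendre relation and the addition formula give
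\begin{equation}\label{add}
Z\Big(\frac{\omega_k}2-a\Big)=Z(-a)-\pi i\,\dot\omega_k-\frac{\wp'(a)}{2(\wp(a)-e_k)},\qquad k=1,2,3 .
\end{equation}
In particular $\Omega^\circ(\omega_k/2)+\dot\omega_k/2=0$ for $0\le k\le3$.

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{Step 1.} We show that the family is strongly monodromy preserving if and only if $q=-p$ and $\dot I=\cL\Omega^\circ$.

Sufficiency follows from Lemmas \ref{point} and \ref{mono}, because the multipliers at the half periods vanish by the last identity. For necessity, the same lemmas give a solution of \eqref{lax} of the form
\[
\Omega=-c_*+c_pZ(z-p)+c_qZ(z-q),
\]
with $2\pi i(c_p+c_q)=1$ and $\Omega(\omega_k/2)=-\dot\omega_k/2$ for $0\le k\le3$. Subtract the condition for $k=0$ from the other three and use \eqref{add}. We find that the rational function
\[
\frac{c_p\,\wp'(p)}{\wp(p)-w}+\frac{c_q\,\wp'(q)}{\wp(q)-w}
\]
vanishes at $w=e_1,e_2,e_3$. Its numerator has degree at most one, so it is zero. Since $\wp'(p)\wp'(q)\ne0$ and $(c_p,c_q)\ne0$, it follows that $\wp(p)=\wp(q)$. Thus $q=-p$ in $E_\tau$ and $c_p=c_q$. Together with $\Omega(0)=0$, this gives $\Omega=\Omega^\circ$.

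\textbf{Step 2.} Let $q=-p$, and split $I=I_e+I_o$ into its even and odd parts. Then $I_e$ is a curve in $\cS$, and $I_o$ has at most simple poles. As $\Omega^\circ$ is odd, the equation $\dot I=\cL\Omega^\circ$ splits into the same equation for the potential $I_e$ and the equation
\begin{equation}\label{odd}
\dot I_o=2(\Omega^\circ)'I_o+\Omega^\circ I_o' .
\end{equation}
By Lemma \ref{point}, the equation for $I_e$ says that $c^\circ$ is admissible and that the tangent vector is $X_{c^\circ}$. In other words, $I_e=I_{\bn}(z;p,A,\tau)$ and $(p,A)$ solves \eqref{HS}.

\textbf{Step 3.} It remains to solve \eqref{odd} when \eqref{HS} holds. Let $I_o\not\equiv0$ be a solution, and write $I_o=g(\tau)u^\nu+O(u^{\nu+1})$ with $u=z-p$ and $g\not\equiv0$. The left side of \eqref{odd} is $O(u^{\nu-1})$. On the right side the coefficient of $u^{\nu-2}$ is $(\nu-2)g/(4\pi i)$. Hence $\nu=2$. So $I_o$ has double zeros at $\pm p$ and at most simple poles at the half periods, which gives
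\[
I_o=\kappa(\tau)\chi,\qquad\chi=\frac{(\wp(z)-\wp(p))^2}{\wp'(z)} .
\]
For such a function, \eqref{odd} reads $\dot\kappa+\Theta\kappa=0$, where
\[
\Theta=\frac{\dot\chi}\chi-\Omega^\circ\frac{\chi'}\chi-2(\Omega^\circ)' .
\]
The function $\Theta$ is even and elliptic. Its poles at the half periods are at most simple, so by evenness it is holomorphic there. Near $p$ we have $\chi=\wp'(p)u^2(1+O(u^2))$, and the first equation of \eqref{HS} gives
\[
\Theta=-2\Big(\dot p+\frac{Z(2p)}{4\pi i}\Big)\frac1u+O(1)=-\frac A{\pi i\,u}+O(1).
\]
So $\Theta$ is independent of $z$ if and only if $A=0$. Finally, $\chi=-\frac1{2z}+O(z)$ near $0$, whence
\[
\Theta(0)=-(\Omega^\circ)'(0)=\frac{\wp(p)+\eta_1}{2\pi i}.
\]
Thus \eqref{odd} is equivalent to $I_o=\kappa\chi$ with \eqref{kappa}. The last assertion of the theorem follows from Theorem A(1), since $\kappa=0$ is always allowed.
\end{proof}

\begin{remark}
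\textup{Non-even families do occur. If all $n_k=-\frac14$, then $V(p)=-\frac34\wp(2p)$. So $A=0$ is invariant under \eqref{HS}, and \eqref{kappa} has nonzero solutions.}
\end{remark}

\begin{remark}
\textup{If no $2\theta_k$ is a positive integer, there are no multipliers at the half periods, and the word ``strongly'' can be omitted from Theorem \ref{T3}. For other $\bn$, the non-even families which preserve only the monodromy are governed by \eqref{mult}, but we do not classify them in closed form.}
\end{remark}

\end{document}
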